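\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ev}[1]{#1_\propto}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Regular-equivalence of $2$-knot diagrams and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takase and Tanaka proved that a regular diagram of a $2$-knot cannot be
changed into its everted diagram by Roseman moves without branch points.
We give a short elementary proof. The two diagrams are distinguished by
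an explicit invariant modulo $2$, the sum of a planar winding number
and a checkerboard color.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{$2$-knot} is a smooth oriented $2$-sphere $K$ in $\R^4$.
Its \textit{diagram} is its image under a generic projection to $\R^3$,
together with the orientation and the order of heights of the sheets at
each multiple point. By Roseman's theorem \cite{R}, two diagrams
represent isotopic knots exactly when they are \textit{equivalent},
that is, connected by ambient isotopies of $\R^3$ and local moves of
seven types. Four of the types involve no branch point: the birth or
death of a circle of double points ($D1$), the saddle move on double
point curves ($D2$), the birth or death of two triple points ($T1$), and
the tetrahedral move ($T2$). Following Satoh \cite{Satoh}, we call a
diagram \textit{regular} if it has no branch points, and we call two
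diagrams \textit{regular-equivalent} if ambient isotopies and these four
moves suffice to connect them.

Satoh \cite{Satoh} used the homology classes of the preimages of double
point curves to show that regular-equivalence is finer than equivalence
for regular diagrams of tori. Oshiro and Tanaka \cite{OT} recovered this
from rack colorings. Neither tool separates regular diagrams of the same
$2$-knot. That case was settled by Takase and Tanaka
\cite[Theorem~3.6]{TT}: every regular diagram $D$ of a $2$-knot is
equivalent, but not regular-equivalent, to its \textit{everted diagram}
$\ev{D}$. Their proof, the only earlier one we know, counts quadruple
points in two ways. It relies on the theorems of Max--Banchoff \cite{MB},
Nowik \cite{Nowik,Nowik2} and Freedman \cite{Freedman} on quadruple
points, the work of Hughes--Melvin \cite{HM} on Smale invariants,
Kervaire's theorem that $2$-knots are slice \cite{Kervaire}, and the
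Compression Theorem \cite{RS}.

In this paper we prove the same theorem (Theorem~\ref{thm:main}) with
none of these results. Remove a point $p$ from the knot and identify the
rest with $\C$. The two preimages of a double point then have a non-zero
difference, which winds around $0$ as we run along the double point
curves. Modulo $2$, this winding number plus the checkerboard color on
the positive side of $p$ is independent of $p$. Since $p$ can be placed
away from any given move, the sum is invariant under regular-equivalence,
and it differs for $D$ and $\ev{D}$. The same invariant gives the results
of \cite{TT} on mirrored diagrams, inverted diagrams and sphere eversions.

The ingredients are classical. A count over double points, corrected by
a term at a base point, is the pattern of Whitney's formula for plane
curves \cite{Whitney}. The checkerboard coloring is the Alexander
numbering modulo $2$ (see \cite{CKS}). The manifold of ordered double
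points is a standard tool, applied to eversions by Melikhov
\cite{Melikhov}. Budney \cite{Budney} uses the planar geometry of the
preimages of double points to compute a different invariant modulo $2$,
which depends only on the knot type. We have not found the invariant of
this paper in the literature.

All knots and isotopies are smooth. We use the following notation.
\begin{itemize}
\item
$\pi\co\R^4\to\R^3$ forgets the fourth coordinate, called the
\textit{height}. Diagrams are taken with respect to $\pi$. A point
$p\in K$, or its image, is \textit{regular} if no other point of $K$
has the same image.
\item
$r$ is the reflection $(x_1,x_2,x_3)\mapsto(-x_1,x_2,x_3)$ of $\R^3$.
\item
$\C^\times=\C\setminus\{0\}$.
\end{itemize}

\section{Winding numbers}

Let $\Gamma$ be a closed $1$-manifold. For a continuous map
$u\co\Gamma\to\C^\times$, let $[u]\in\Z/2\Z$ be the sum of the winding
numbers about $0$ of $u$ on the components of $\Gamma$. No orientation
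of $\Gamma$ is needed, since $[u]$ is the degree modulo $2$ of $u/|u|$.
We use the following standard properties (see \cite[\S4]{Milnor} for the
degree modulo $2$).
\begin{itemize}
\item[(W1)]
$[u]$ depends only on the homotopy class of $u$, and
$[uv]=[u/v]=[u]+[v]$.
\item[(W2)]
If $u$ is smooth and transverse to a ray $L$ from $0$ to $\infty$, then
$[u]$ is the parity of the number of points in $u^{-1}(L)$.
\item[(W3)]
If $u$ extends to a map $W\to\C^\times$, where $W$ is a compact surface,
orientable or not, with $\partial W=\Gamma$, then $[u]=0$.
\end{itemize}

Let $K$ be a $2$-knot whose diagram $D$ is regular, and put
\[
\Gamma_D=\{(a,b)\in K\times K \mid \pi(a)=\pi(b),\
\text{$a$ is higher than $b$}\}.
\]
As $\pi|_K$ is a self-transverse immersion, $\Gamma_D$ is a closed
$1$-manifold. It has one point over each double point of $D$ and three
over each triple point.

\begin{definition}\label{dfn:wc}
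Let $p\in K$ be a regular point.
\begin{enumerate}
\item[(i)]
Choose a diffeomorphism $z\co K\setminus\{p\}\to\C$. Then $z(a)-z(b)$ is
a nowhere zero function of $(a,b)\in\Gamma_D$, and we put
\[
w_D(p)=[z(a)-z(b)]\in\Z/2\Z.
\]
\item[(ii)]
The orientations of $K$ and $\R^3$ give each sheet of $D$ a positive side.
Let $c_D(p)\in\Z/2\Z$ be the parity of the number of crossings with $D$ of
a generic path to infinity, starting just on the positive side of $\pi(p)$.
\end{enumerate}
\end{definition}

The number $c_D(p)$ does not depend on the path, because a generic loop
in $\R^3$ crosses a closed surface an even number of times. It is the
checkerboard color of the region where the path starts.

Nor does $w_D(p)$ depend on $z$. Any other choice is $\varphi\circ z$ for
a diffeomorphism $\varphi$ of $\C$. The injective maps
$\varphi_s(\zeta)=(\varphi(s\zeta)-\varphi(0))/s$, $0<s\le1$, tend to the
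real linear isomorphism $\varphi_0=d\varphi(0)$ as $s\to0$. So
$\varphi_s(z(a))-\varphi_s(z(b))$, $0\le s\le1$, is a homotopy in
$\C^\times$, and $\varphi_0$ changes winding numbers at most by a sign.

\begin{lemma}\label{lem:base}
The sum
\[
\eps(D):=w_D(p)+c_D(p)\in\Z/2\Z
\]
does not depend on the regular point $p$.
\end{lemma}

\begin{proof}
Let $q$ be another regular point. Choose a diffeomorphism
$z\co K\to\C\cup\{\infty\}$ with $z(p)=\infty$ and $z(q)=0$. We compute
$w_D(p)$ with $z$ and $w_D(q)$ with $1/z$. By (W1), the identity
\[
\frac1{z(a)}-\frac1{z(b)}=-\,\frac{z(a)-z(b)}{z(a)\,z(b)}
\]
gives
\[
w_D(q)=w_D(p)+[z(a)]+[z(b)].
\]

A generic ray from $0$ to $\infty$ corresponds to an arc $\alpha\subset K$
from $q$ to $p$. This arc misses the preimages of the triple points and
crosses the preimage of the double point curves transversely, say in $n$
points. Each of these points is the entry $a$ or the entry $b$ of exactly
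one pair in $\Gamma_D$. Hence $[z(a)]+[z(b)]=n$ by (W2), and
\[
w_D(q)=w_D(p)+n.
\]

Now push $\pi(\alpha)$ slightly to the positive side of the sheet along
which it runs. The resulting path crosses the other sheet once near each
of the $n$ points, and meets $D$ nowhere else. Hence
\[
c_D(q)=c_D(p)+n.
\]
Adding the last two equations modulo $2$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:invariant}
If two regular diagrams $D$ and $D'$ of $2$-knots are regular-equivalent,
then $\eps(D)=\eps(D')$.
\end{proposition}

\begin{proof}
An ambient isotopy of $\R^3$ carries along all the data of
Definition~\ref{dfn:wc}. So suppose that $D'$ arises from $D$ by one move
of type $D1$, $D2$, $T1$ or $T2$ in a ball $B\subset\R^3$. The move is an
isotopy $f_t\co K\to\R^4$, $t\in[0,1]$, starting at the inclusion and
taking place over $B$, such that every $\pi\circ f_t$ is an immersion.
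We identify $f_1(K)$ with $K$ by $f_1$.

The part of $K$ over $B$ is a union of disjoint disks, so there is a
regular point $p$ with $\pi(p)\notin B$. It remains regular during the
move. A path to infinity avoiding $B$ shows that $c_D(p)=c_{D'}(p)$.

Consider the trace of the double point curves,
\[
W=\{(a,b,t)\in K\times K\times[0,1]\mid \pi f_t(a)=\pi f_t(b),\
\text{$f_t(a)$ is higher than $f_t(b)$}\}.
\]
This set is compact. Indeed, at a limit point we have $a\ne b$ since the
maps $\pi\circ f_t$ are immersions, and then the two heights differ since
$f_t$ is injective. It is also a surface. This is clear where the two
sheets are transverse. The only tangencies occur in the moves $D1$ and
$D2$. There, in suitable coordinates and with a suitable time parameter
$\tau$, the sheets are $x_3=\tau$ and $x_3=x_1^2\pm x_2^2$, so that $W$ is
the graph $\tau=x_1^2\pm x_2^2$.

We have $\partial W=\Gamma_D\sqcup\Gamma_{D'}$. On $W$ the points $a$, $b$
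and $p$ are distinct, so for a diffeomorphism $z\co K\setminus\{p\}\to\C$
the function $z(a)-z(b)$ is defined and nowhere zero on $W$. By (W3),
$w_D(p)+w_{D'}(p)=0$. Thus $\eps(D)=\eps(D')$.
\end{proof}

\section{Equivalent diagrams with different invariants}

For a diagram $D$, write $D^*$ for the \textit{mirrored} diagram $r(D)$,
with the orientation and heights carried over by $r$. Write $-D$ for the
\textit{inverted} diagram, in which only the orientation is reversed.
We first recover Proposition~3.2, Theorem~3.3 and Corollary~3.4 of
\cite{TT}. They are not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:mirror}
For a regular diagram $D$ of a $2$-knot,
\[
\eps(D^*)=\eps(-D)=\eps(D)+1.
\]
Hence neither $D^*$ nor $-D$ is regular-equivalent to $D$.
\end{proposition}

\begin{proof}
Both operations preserve $\Gamma_D$, under the obvious identification of
the knots, and therefore preserve $w_D(p)$. Both exchange the positive and
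negative sides of each sheet, and therefore add $1$ to $c_D(p)$.
\end{proof}

In particular, $D$ is equivalent but not regular-equivalent to $D^*$ when
the knot is $(+)$-amphicheiral, and to $-D$ when the knot is invertible.

Recall that a \textit{sphere eversion} is a regular homotopy from the
inclusion $j\co S^2\to\R^3$ to $r\circ j$.

\begin{corollary}
There is no isotopy $f_t\co S^2\to\R^4$ such that $\pi\circ f_t$ is a
sphere eversion.
\end{corollary}

\begin{proof}
After a small perturbation fixed at the ends, such an isotopy projects to
a sequence of ambient isotopies and Roseman moves \cite{R}. Being an
immersion is an open condition, so no branch point occurs. The round sphere
would then be regular-equivalent to its mirrored diagram, contrary to
Proposition~\ref{prop:mirror}.
\end{proof}

We turn to the main theorem. The following is the construction of
\cite[Definition~3.5]{TT}, with words in place of the picture given there.

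\begin{definition}\label{dfn:everted}
Spin the one-crossing tangle diagram $\propto$ about the line through its
endpoints. The result is a regular diagram $D_0$ of a trivial $2$-knot
$K_0$, with a single circle of double points. The preimage of this circle
consists of two parallels, which cut $K_0$ into an annulus and two polar
disks. Let $y_0\in D_0$ be a regular point in the image of a polar disk.

Given a regular diagram $D$ and a regular point $y\in D$, place $D_0$ in a
ball $B_0$ disjoint from $D$. Form the connected sum of $D$ and $D_0$ along
a thin tube from $y$ to $y_0$, which enters $B_0$ once and meets $D_0$ only
at its end. Outside $B_0$ the tube may pierce $D$ at regular points,
passing either above or below. The resulting regular diagram, oriented
compatibly with $D$, is an \textit{everted diagram} $\ev{D}$ of $D$.
\end{definition}

\begin{theorem}[Takase and Tanaka {\cite[Theorem~3.6]{TT}}]\label{thm:main}
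For every regular diagram $D$ of a $2$-knot $K$, every everted diagram
$\ev{D}$ is equivalent to $D$ but not regular-equivalent to $D$.
\end{theorem}

\begin{proof}
The knot $\ev{K}$ represented by $\ev{D}$ is the connected sum of $K$ and
the trivial knot $K_0$. So it is isotopic to $K$, and the diagrams are
equivalent by Roseman's theorem. By Proposition~\ref{prop:invariant}, it
remains to show that
\[
\eps(\ev{D})=\eps(D)+1.
\]

The knot $\ev{K}$ is obtained from $K$ by replacing a small disk $U$ of
regular points over $y$ with a disk $V$, made of the tube and the punctured
sphere $K_0$. Choose a regular point $p\in K\setminus U$ whose image is away
from the tube. A path to infinity avoiding $B_0$ and the tube shows that
\[
c_{\ev{D}}(p)=c_D(p).
\]

To compare the winding numbers, choose coordinates $z$ on $K\setminus\{p\}$
and on $\ev{K}\setminus\{p\}$ which agree outside $U$ and $V$. The manifold
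$\Gamma_{\ev{D}}$ is the disjoint union of the following three parts.

\smallskip
(a) \textit{The manifold $\Gamma_D$.} It contributes $w_D(p)$.

\smallskip
(b) \textit{One circle for each place where the tube pierces $D$.}
On such a circle, one of $a$ and $b$ stays in $V$, and the other stays in a
small disk on the pierced sheet. These two disks are disjoint and miss $p$.
Contracting each of them to a point gives a null-homotopy of $z(a)-z(b)$ in
$\C^\times$. The contribution is $0$.

\smallskip
(c) \textit{The circle $\Gamma_{D_0}$.}
Here $a$ and $b$ run once around the two parallels, which cut $\ev{K}$ into
an annulus and two disks. The tube is attached to a polar disk, so $p$ lies
in one of these two disks. Therefore $z$ maps the parallels to nested simple
closed curves in $\C$. Contract the inner curve to a point within the disk
that it bounds. The outer curve winds $\pm1$ times about that point, so the
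contribution is $1$.

\smallskip
Thus $w_{\ev{D}}(p)=w_D(p)+1$, and $\eps(\ev{D})=\eps(D)+1$.
\end{proof}

\begin{remark}
It follows, as in \cite{TT}, that \textit{every} diagram $D$ of a $2$-knot
has an equivalent diagram which is not regular-equivalent to it. If $D$ is
regular, take $\ev{D}$. Otherwise take any regular diagram of the same knot,
which exists by \cite{CS}; the moves $D1$, $D2$, $T1$ and $T2$ preserve the
number of branch points.
\end{remark}

\end{document}
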